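# On exponential growth filtrations of nearby cycles

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous filtrons les cycles proches d'un $\mathscr D$-module holonome le long d'une fonction holomorphe quelconque $f$ par l'ordre et le type de la croissance exponentielle. La filtration par l'ordre est constructible et localement finie. Pour chaque ordre, un seul faisceau pervers gouverne la filtration par le type. Les sauts positifs sont exactement les pentes proches positives des fonctions $uf$, où $u$ parcourt les unités locales. Ceci résout un problème de C. Sabbah.

**Abstract.** We filter the nearby cycles of a holonomic $\mathscr D$-module along an arbitrary holomorphic function $f$ by the order and the type of exponential growth. The filtration by the order is constructible and locally finite. For each order, a single perverse sheaf governs the filtration by the type. We then determine the jumping exponents algebraically. They can be read on a characteristic variety, and the positive ones are exactly the positive nearby slopes of the functions $uf$, where $u$ runs over the local units. This settles a question of C. Sabbah.

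## Introduction.

Near an irregular singular point, the solutions of an ordinary differential equation are filtered in each direction by their growth. The orders of growth which occur are the slopes of the equation. We study this relation for a holonomic $\mathscr D$-module $M$ on a complex manifold of any dimension, along a holomorphic function $f$.

On the analytic side, Mebkhout [Me] proved that the irregularity complex of $M$ is perverse, and he defined its Gevrey filtration along a smooth hypersurface. The jumps of this filtration were computed by Laurent and Mebkhout [LM]; see also Laurent's vanishing cycles [L]. The irregularity complex lives on $f^{-1}(0)$, so it does not record the argument of $f$. In [S.2] Sabbah introduced moderate and rapid decay nearby cycles, which live on $f^{-1}(0)\times S^1$, and proved that they are $\mathbb R$-constructible. Hepler and Hohl [HH] described them by enhanced ind-sheaves and proved their duality.

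On the algebraic side, Deligne [De] proposed to consider the nearby cycles of all the twists of $M$ by connections in the variable $f$. Teyssier [T] calls *nearby slopes* the slopes of the twists for which these nearby cycles do not vanish.

The open question of [S.2] asks for a refinement of moderate growth and rapid decay by precise exponential growth conditions. It also asks for an algebraic description of the jumping exponents of the resulting filtration, through a comparison with nearby slopes.

There are two difficulties. First, the nearby slopes of $f$ alone do not suffice: the connection defined by $e^{y/t}$ has solutions of order one along $t=0$, and it has no nearby slope for $t$. Second, the complexes involved are only $\mathbb R$-constructible, so different exponential factors could a priori cancel in a graded piece.

In this paper we answer both parts of the question. Section 1 contains the definitions and most of the results that we quote. In Section 2 we deduce from the work of D'Agnolo and Kashiwara [DK] that the filtration by the order is locally finite and exhaustive, with rational jumps (Theorem 2.4).

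In Section 3 we twist $M$ by $e^{cf^{-r}}$, where $c$ is a new complex variable. We prove that the filtration by the type is computed by integrating the irregularity sheaf of this twist over strips of the $c$-plane (Theorem 3.4). The formula is modelled on Malgrange's description by half-planes of the Stokes filtration of a Fourier transform in one variable [Ma, XII]. Perversity then excludes cancellation, and it gives a criterion for jumps in terms of a characteristic variety (Theorem 3.8).

In the last section we prove that $r>0$ is a jumping exponent if and only if it is a nearby slope of $uf$ for some local unit $u$ (Theorem 4.5).

## 1. Notation and definitions.

Let $X$ be a complex manifold, $f$ a holomorphic function on $X$ and $M$ a holonomic $\mathscr D_X$-module. We replace $M$ by its direct image under the graph of $f$. So we consider a complex manifold $Y$, a disc $\Delta$ with coordinate $t=\rho e^{i\theta}$, and a holonomic module $N$ on $Y\times\Delta$. In the case of the graph, $Y=X$.

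We put $S=Y\times S^1$ and denote by $\varpi:S\to Y$ the projection. The sheaves $\mathscr O$, $\mathscr D$ and $N$ are restricted to $t=0$, or pulled back to $S$, without change of notation. The de Rham complex $\mathrm{DR}$ starts in degree $0$, and $\mathbb D$ is the duality of holonomic modules. For a meromorphic function $\eta$, we write $E^\eta$ for the meromorphic connection generated by $e^\eta$.

**1.1. Definition. Growth conditions.** Let $\mathscr A^*$ be the sheaf on $S$ whose germs at $x$ are the holomorphic functions defined for $(y,\theta)$ near $x$ and $\rho>0$ small. We consider the following sub-$\mathscr D$-modules:

i) $\mathscr A^{\rm mod}$, the germs which are $O(\rho^{-k})$ for some $k$;

ii) $\mathscr A^{r,b}$, for $r\in\mathbb Q_{>0}$ and $b\in\mathbb R\cup\{+\infty\}$, the germs which are $O(\exp(b'\rho^{-r}))$ for some $b'<b$.

We call $r$ the order and $b$ the type. We obtain an increasing filtration indexed by $\mathbb Q$ by putting
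$$\mathscr A^{\le -r}=\mathscr A^{r,0},\qquad \mathscr A^{\le0}=\mathscr A^{\rm mod},\qquad \mathscr A^{\le r}=\mathscr A^{r,+\infty}\qquad(r>0).$$
For every $r\in\mathbb Q$ we put $\mathscr A^{<r}=\bigcup_{s<r}\mathscr A^{\le s}$. The functions with rapid decay lie between $\mathscr A^{<0}$ and $\mathscr A^{\le0}$.

**1.2. Definition. Nearby cycles with growth conditions.** For each of these sheaves $\mathscr A^\star$ let
$$\Psi^\star=\Psi^\star(N)=\mathrm{DR}(\mathscr A^\star\otimes^{\mathbf L}_{\mathscr O}N)\cong \mathbf R\mathscr Hom_{\mathscr D}(\mathbb DN,\mathscr A^\star).$$
Thus $\Psi^*$ is the complex of topological nearby cycles of $\mathrm{DR}(N)$. We put $\mathrm{gr}_r=\mathrm{Cone}(\Psi^{<r}\to\Psi^{\le r})$ and, for $r>0$,
$$Q_{<r}=\mathrm{Cone}(\Psi^{\le-r}\to\Psi^{<r}),\qquad Q_{\le r}=\mathrm{Cone}(\Psi^{<-r}\to\Psi^{\le r}).$$
Let $V\subset Y$ be open. We say that $r$ is a *jumping exponent* over $V$ if $\mathrm{gr}_r$ is not zero on $V\times S^1$. We denote by $J(V)$ the set of these exponents.

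A complex on $S$ is called *negligible over* $y$ if its stalk at $(y,\theta)$ vanishes for all but finitely many $\theta$.

**1.3. Remark.** We will use three elementary operations.

i) Let $N_q$ be the inverse image of $N(*t)$ by $t\mapsto t^q$. Its complexes $\Psi^\star$ are the inverse images of those of $N$ by the $q$-fold covering of the circle, all the orders being multiplied by $q$.

ii) Let $\eta\in t^{-1/q}\mathbb C[t^{-1/q}]$, and let $\deg\eta$ be the order of its pole in $t$. We write $N\otimes E^\eta$ for the twist of $N_q$, and we still measure orders with respect to $t$. Twisting amounts to replacing $\mathscr A^\star$ by $e^\eta\mathscr A^\star$. In particular it does not change $Q_{<r}$ if $\deg\eta<r$.

iii) Let $u$ be a unit on $Y$. The change of coordinate $t\mapsto ut$ rotates the circles and preserves the sheaves $\mathscr A^{\le r}$, so it preserves $J(V)$. In the case of the graph it replaces $f$ by $uf$.

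**1.4. Definition. Nearby slopes.** Let $\psi_t$ be the nearby cycle functor for holonomic modules, defined by the $V$-filtration. Following [T], we say that $r\in\mathbb Q_{\ge0}$ is a *nearby slope* of $N$ over $V$ if $\psi_t(N\otimes L)$ is not zero on $V$, for some germ $L$ of meromorphic connection at $0\in\Delta$ of pure slope $r$.

**1.5. Theorem.** (Sabbah [S.2]) *The complex $\Psi^{\rm mod}(N)$ is $\mathbb R$-constructible.*

**1.6. Theorem.** (Mebkhout [Me]) *Let $P$ be a holonomic module, $Z$ a hypersurface and $j$ the inclusion of its complement. Then*
$$\mathrm{Irr}_Z(P)=\mathrm{Cone}\big(\mathrm{DR}(P(*Z))\to\mathbf Rj_*j^{-1}\mathrm{DR}(P)\big)$$
*is a perverse sheaf on $Z$, up to a fixed shift.*

Let $\widehat{\mathscr O}$ be the formal completion of $\mathscr O$ along $t=0$. Let $\widehat{\mathscr O}_r$ be the subsheaf of series $\sum a_n(y)t^n$ satisfying locally an estimate $|a_n|\le C^{n+1}(n!)^{1/r}$.

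**1.7. Theorem.**

i) *We have $\mathbf R\varpi_*\mathscr A^{\rm mod}\cong\mathscr O(*t)$ and $\mathbf R\varpi_*(\mathscr A^{\rm mod}/\mathscr A^{\le-r})\cong\widehat{\mathscr O}_r(*t)$.*

ii) (Laurent, Mebkhout [LM]) *Let $P$ be holonomic. Locally on $Y$, the map $\mathbf R\mathscr Hom_{\mathscr D}(P,\widehat{\mathscr O}_r)\to\mathbf R\mathscr Hom_{\mathscr D}(P,\widehat{\mathscr O})$ is an isomorphism for all small $r>0$.*

For the first formula of i) see [S.1, Ch. 8]. The second is the Gevrey form of the Borel–Ritt theorem together with the Ramis–Sibuya theorem [LR]. Their proofs by Laplace and Cauchy–Heine integrals allow holomorphic parameters.

## 2. Cohomology with a weight.

**2.1. Notation.** In this section we work near a point of $Y$. We shrink $Y$ to a coordinate ball, and we fix a finite free resolution of $\mathbb DN$ near the closure of $Y\times\Delta$. "Subanalytic" means globally subanalytic.

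A *weight* is a function $h=b\rho^{-r}$, with $b\in\mathbb R$ and $r\in\mathbb Q_{>0}$. Weights are ordered by their germs at $\rho=0$. Let $U\subset Y\times(\Delta\setminus0)$ be open and subanalytic. Consider the Dolbeault complex of the currents $e^hv$, with $v$ tempered on $U$. We denote by $H^k(U,h)$ the cohomology of the complex of $\mathscr D$-linear maps from the resolution of $\mathbb DN$ to this Dolbeault complex. For a subanalytic open set $W\subset S$ we put
$$K^k_W(h)=\varinjlim_{\delta\to0}H^k(W\times\{0<\rho<\delta\},h).$$

To each sheaf $\mathscr A^\star\ne\mathscr A^*$ of 1.1 we attach a directed set of weights. For $\mathscr A^{\rm mod}$ it is the single weight $0$. For $\mathscr A^{r,b}$ it consists of the $b'\rho^{-r}$ with $b'<b$. For $\mathscr A^{<r}$ we take the union of the sets attached to the $\mathscr A^{\le s}$, $s<r$. Then for every compact $Z\subset S$ we have
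$$H^k(Z,\Psi^\star)=\varinjlim_{W\supset Z,\ h}K^k_W(h).\tag{2.1.1}$$
In fact the corresponding sheaves of currents on $S$ are soft. They resolve $\mathscr A^{\rm mod}$ by the Dolbeault lemma with moderate growth [S.1, Ch. 8]. The other cases follow from this one, because near each point of $S$ our weights are cofinal with weights of the form $\mathrm{Re}(ct^{-r})$.

**2.2. Theorem.** (D'Agnolo–Kashiwara [DK], Kashiwara–Schapira [KS.2]) *There is a bounded complex $F$ on $Y\times\Delta\times\mathbb R$, constructible for a finite subanalytic stratification, and there are isomorphisms*
$$H^k(U,h)\cong\varinjlim_{a\to+\infty}H^k_{\{\tau\le h+a\}}(U\times\mathbb R,F),$$
*where $\tau$ is the coordinate on $\mathbb R$. They are compatible with shrinking $U$ and with increasing $h$.*

Let us indicate how this form is read off from the references. By [KS.2], the space of distributions $e^hv$ with $v$ tempered on $U$ is the enhanced $\mathbf R\mathrm{Hom}$ from $\mathbb C_{(U\times\mathbb R)\cap\{\tau\ge-h\}}$ to the enhanced ind-sheaf of distributions. The identification is multiplication by $e^\tau$, so it is natural in $U$ and $h$. Hence $H^k(U,h)$ is the group of morphisms from this sheaf to $\mathscr Sol^{\rm E}(\mathbb DN)[k]$. By [DK, §9], the latter is the stabilization of a constructible complex $F$. Morphisms to a stabilization are the inductive limit over translations in $\tau$ [DK, §4.7]. Finally we have changed $\tau$ into $-\tau$.

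A germ at $\rho=0$ of subanalytic function is either bounded or equivalent to a weight $b\rho^{-r}$ with $b\neq0$. We define its *signed order* to be $0$ in the first case and $\mathrm{sign}(b)\,r$ in the second.

**2.3. Lemma.** *There is a finite set $\Sigma\subset\mathbb Q$ with the following property. For every open ball $W\subset S$ there are finitely many subanalytic germs $\tau_j(\rho)$, with signed orders in $\Sigma$, such that:*

i) *if $h\le h'$, and for each $j$ either $\tau_j-h$ is bounded above or $\tau_j-h'\to+\infty$, then $K^k_W(h)\to K^k_W(h')$ is bijective;*

ii) *if $\tau_j-h\to+\infty$ for all $j$, then $K^k_W(h)=0$;*

iii) *if all the $\tau_j-h$ are bounded above, then for $\delta$ small and every open interval $I\subset(0,\delta)$ the restriction $H^k(W\times(0,\delta),h)\to H^k(W\times I,h)$ is bijective.*

**Proof.** Consider the family of all balls, partitioned by the strata of $F$. Its parameters are the centre, the radius, $\rho$ and $\tau$. By Hardt's theorem it is trivial over the cells of a cylindrical decomposition of the parameter space [DM, §4]. For fixed $W$ and small $\rho$, these cells are the graphs of finitely many functions $\tau_j(\rho)$ and the open bands which they delimit. The $\tau_j$ belong to finitely many subanalytic families, so their signed orders lie in a finite subset of $\mathbb Q$ (loc. cit.).

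Let $F_W$ be the direct image, on the $(\rho,\tau)$-plane, of the restriction of $F$ over $W$. It is constant on each band. The groups of 2.2 are the cohomology groups of $F_W$ with support in $\{\tau\le h+a\}$.

In case i), take $a$ large and then $\delta$ small. The set $\{h+a<\tau\le h'+a\}$ lies in one band, and the cohomology of a constant complex with support in this half-open set is zero. In case ii) the same argument applies to $\{\tau\le h+a\}$.

In case iii), the groups over $I$ do not depend on $a$ once $\tau_j<h+a$ for all $j$. They are the cohomology over $I$ of the direct image of $\mathbf R\Gamma_{\{\tau\le h+a\}}F_W$ on the $\rho$-axis. This direct image is constructible, hence constant for small $\rho>0$. $\square$

**2.4. Theorem.** *Locally on $Y$ there is a finite set $\Sigma\subset\mathbb Q$ such that:*

i) *if $r<s$ and $(r,s]\cap\Sigma=\emptyset$, then $\Psi^{\le r}\to\Psi^{\le s}$ is an isomorphism, and so is $\Psi^{\le r}\to\Psi^{s,1}$ when $r\ge0$;*

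ii) *$\Psi^{\le r}=0$ for $r\ll0$, and $\Psi^{\le r}\to\Psi^*$ is an isomorphism for $r\gg0$.*

**Proof.** Fix a ball $W$, and let $h$ be a sufficiently large weight of $\mathscr A^{\le r}$. Then $\tau_j-h$ is bounded above if the signed order of $\tau_j$ is at most $r$, and it tends to $+\infty$ otherwise. So i) and the first half of ii) follow from 2.3 and (2.1.1).

Now let $r$ be large. Take balls $W'\Subset W$ and a weight $h$ of $\mathscr A^{\le r}$ satisfying 2.3 iii) for both. Take $\delta$ small and $I\Subset(0,\delta)$. Distributions are tempered on relatively compact subsets, so we have a map
$$H^k(W\times(0,\delta),\mathrm{DR}(N))\longrightarrow H^k(W'\times I,h)\cong K^k_{W'}(h).$$
Its compositions, on either side, with the maps which forget the growth condition are the restrictions from $W$ to $W'$. Here we use that $\mathrm{DR}(N)$, being constructible, has the same cohomology on $W'\times(0,\delta)$ and on $W'\times I$. Shrinking the balls to a point, we obtain an inverse of $\Psi^{\le r}\to\Psi^*$ on the cohomology of each stalk. $\square$

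Thus $J(V)$ is finite when $V$ is relatively compact, and nothing changes when the order crosses an irrational number. We still have to connect the order with the type.

**2.5. Proposition.** *Let $r>0$ and $x\in S$, and let $Z$ run over the compact subanalytic neighbourhoods of $x$. Then*
$$H^k(\Psi^{<r})_x\cong\varinjlim_Z\varprojlim_{b\to0^+}H^k(Z,\Psi^{r,b}),\qquad H^k(\Psi^{<-r})_x\cong\varinjlim_Z\varprojlim_{b\to-\infty}H^k(Z,\Psi^{r,b}).$$
*In particular, suppose that on a fixed neighbourhood of $x$ the maps between the $\Psi^{r,b}$ with $0<b\le b_0$ (resp. $b\le b_0$) are isomorphisms. Then $\Psi^{<r}$ (resp. $\Psi^{<-r}$) is isomorphic to $\Psi^{r,b_0}$ near $x$.*

**Proof.** For balls $W'\Subset W$ centred at $x$ and for $b<b'$, formula (2.1.1) gives natural maps
$$H^k(\overline W,\Psi^{r,b})\longrightarrow K^k_W(b\rho^{-r})\longrightarrow H^k(\overline{W'},\Psi^{r,b'}).$$
So in the two double limits we may replace $H^k(Z,\Psi^{r,b})$ by $K^k_W(b\rho^{-r})$.

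Fix $W$. By 2.3 i), for $b>0$ small this group equals $\varinjlim K^k_W(h)$, taken over the weights of $\mathscr A^{<r}$. For $b\ll0$ it equals the same limit over the weights of $\mathscr A^{<-r}$. We conclude by (2.1.1). $\square$

## 3. Comparison between growth conditions and irregularity sheaves.

We fix $r>0$, and an integer $q\ge1$ such that $p=qr$ is an integer. By 1.3 i) we may replace $N$ by $N_q$. So in this section the order is the integer $p$.

**3.1. Definition.** Let $c$ be the affine coordinate of $\mathbb P^1$. We put
$$P=(N\boxtimes\mathscr O_{\mathbb P^1})\otimes E^{ct^{-p}},\qquad \Lambda=\Lambda_r(N)=\mathrm{Irr}_{\{t=0\}}(P)|_{Y\times\mathbb C}.$$
The module $P$ is holonomic on $Y\times\Delta\times\mathbb P^1$. By 1.6, $\Lambda$ is a shifted perverse sheaf which extends constructibly to $Y\times\mathbb P^1$.

Let $\Lambda_y$ be its restriction to $\{y\}\times\mathbb C$. The vanishing cycles of $\Lambda_y$ at $c$ are $\phi_c(\Lambda_y)=\mathrm{Cone}(\Lambda_{y,c}\to\Lambda_{y,c'})$, where $c'\neq c$ is close to $c$. The finitely many points where they are not zero are the *singular points* of $\Lambda_y$. Away from them $\Lambda_y$ is locally constant.

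On $Y\times\Delta\times\mathbb C$ we have the triangle
$$\mathrm{DR}(P)\longrightarrow\mathbf Rj_*j^{-1}\mathrm{DR}(P)\longrightarrow\Lambda\xrightarrow{+1}.\tag{3.1.1}$$
Its middle term is an inverse image from $Y\times\Delta$, because $e^{ct^{-p}}$ is holomorphic for $t\ne0$.

Let $\mathscr G$ be the subsheaf of the inverse image of $\mathscr A^*$ on $S\times\mathbb R$ whose stalk at $(x,b)$ is $\mathscr A^{p,b}_x$. It is a subsheaf because the inequality $b'<b$ in 1.1 is strict. We put $G=\mathbf R\mathscr Hom_{\mathscr D}(\mathbb DN,\mathscr G)$, so that $G$ restricts to $\Psi^{p,b}$ on $S\times\{b\}$.

**3.2. Lemma.** *Let $\kappa:S\times\mathbb C\to S\times\mathbb R$ send $(y,\theta,c)$ to $(y,\theta,\mathrm{Re}(ce^{-ip\theta}))$. Then $\kappa^{-1}G\cong\Psi^{\rm mod}(P)$.*

**Proof.** Let $\mathscr B=e^{ct^{-p}}\mathscr A^{\rm mod}$, where the functions now depend on $(y,t,c)$. It is enough to prove that the sequence of $\mathscr D_{Y\times\Delta}$-modules
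$$0\longrightarrow\kappa^{-1}\mathscr G\longrightarrow\mathscr B\xrightarrow{\ \partial_c\ }\mathscr B\longrightarrow0$$
is exact. We work at a point $(y_0,\theta_0,c_0)$. Put $b_0=\mathrm{Re}(c_0e^{-ip\theta_0})$ and $c_1=c_0-\varepsilon e^{ip\theta_0}$, with $\varepsilon>0$ small.

A germ of $\mathscr A^{p,b_0}$ lies in $\mathscr B$. Conversely, if a germ of $\mathscr B$ does not depend on $c$, its estimate at $c=c_1$ shows that it lies in $\mathscr A^{p,b_0}$.

For $|c-c_0|<\varepsilon/2$ and $\theta$ near $\theta_0$, the function $\mathrm{Re}(c't^{-p})$ increases as $c'$ runs along the segment from $c_1$ to $c$. So integration along this segment gives a primitive in $\mathscr B$. $\square$

**3.3. Corollary.** *The complexes $\Psi^{r,b}$, $\Psi^{\le r}$ and $\Psi^{<r}$ are $\mathbb R$-constructible, for all orders and types.*

**Proof.** For finite $b$, restrict 3.2 to $c=be^{ip\theta}$ and use 1.5. By 2.4 i), the other complexes are locally isomorphic to these. $\square$

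Let $\pi:S\to S$ be the covering $(y,\theta)\mapsto(y,\vartheta)$ given by $\vartheta=p\theta$. For $-\infty<b_1<b_2\le+\infty$ we consider the family of half-open strips
$$T=\{(y,\vartheta,c)\in S\times\mathbb C:\ b_1\le\mathrm{Re}(ce^{-i\vartheta})<b_2\},$$
with its projections $\alpha:T\to S$ and $\beta:T\to Y\times\mathbb C$. We put
$$R_{b_1,b_2}=\mathbf R\alpha_!\beta^{-1}\Lambda[1].$$

**3.4. Theorem.** *There is an isomorphism*
$$\pi_*\mathrm{Cone}(\Psi^{p,b_1}\to\Psi^{p,b_2})\cong R_{b_1,b_2},$$
*compatible with increasing $b_2$. The stalk of this complex at $(y,\vartheta)$ is an iterated extension of the $\phi_c(\Lambda_y)$, where $c$ runs over the singular points lying in the strip.*

**Proof.** Let $\Lambda^0$ be the restriction of $\mathrm{DR}(P)$ to $t=0$. A half-open strip has no cohomology with compact support. So (3.1.1) gives $R_{b_1,b_2}\cong\mathbf R\alpha_!\beta^{-1}\Lambda^0[2]$.

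By 3.2 and 1.7 i), $\Lambda^0$ is the direct image of $\kappa^{-1}G$ along the circle. Let $(y,\vartheta',b)$ be the variables of $\pi_*G$. By base change and the projection formula, $\mathbf R\alpha_!\beta^{-1}\Lambda^0$ is the direct image with proper support of $\pi_*G\otimes\mathscr K$ along $(\vartheta',b)$. Here the stalk of $\mathscr K$ at $(\vartheta,\vartheta',b)$ is the cohomology with compact support of
$$\{c:\ \mathrm{Re}(ce^{-i\vartheta'})=b,\quad b_1\le\mathrm{Re}(ce^{-i\vartheta})<b_2\}.$$
If the line is not parallel to the strip, this set is a half-open interval and the stalk is zero. If it is parallel, the set is either empty or the whole line. Therefore $\mathscr K=\mathbb C_{D_+}[-1]\oplus\mathbb C_{D_-}[-1]$, where
$$D_+=\{e^{i\vartheta'}=e^{i\vartheta},\ b_1\le b<b_2\},\qquad D_-=\{e^{i\vartheta'}=-e^{i\vartheta},\ -b_2<b\le-b_1\}.$$

We compute the two contributions on $\mathscr G$. Every finite dimensional subspace of $\mathscr A_x^{p,+\infty}$ has a basis adapted to the filtration by the type. So on the line $\{x\}\times\mathbb R$ the sheaf $\mathscr G$ is a filtered union of finite sums of sheaves $\mathbb C_{(a,+\infty)}$, with $a\ge-\infty$. These have no cohomology with compact support on $(-b_2,-b_1]$. Hence $D_-$ does not contribute.

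Over $[b_1,b_2)$ we embed $\mathscr G$ in the inverse image of $\mathscr A^{p,b_2}$, whose direct image with proper support is zero. On each line the quotient is a filtered limit of finite sums of sheaves $\mathbb C_{[b_1,a]}$ with $a<b_2$. Its direct image with proper support is therefore its restriction to $b=b_1$, that is $\mathscr A^{p,b_2}/\mathscr A^{p,b_1}$. So $D_+$ contributes $(\mathscr A^{p,b_2}/\mathscr A^{p,b_1})[-2]$. Applying $\mathbf R\mathscr Hom_{\mathscr D}(\mathbb DN,-)$ we obtain the isomorphism. All the maps used are natural in $b_2$.

For the last assertion, fibre the strip by the half-open segments perpendicular to its edge. Only the finitely many segments containing a singular point contribute. Cut these at the singular points. A piece $[c,c')$ contributes $\phi_c(\Lambda_y)[-1]$. $\square$

**3.5. Remark.** Thus the types at which the stalk at $(y,\theta)$ changes are among the numbers $\mathrm{Re}(ce^{-ip\theta})$, for finitely many complex numbers $c$ which do not depend on $\theta$.

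By 3.3 the groups in 2.5 are finite dimensional, so their projective limits are exact. Passing to cones we obtain
$$H^k(\pi_*Q_{<p})_x\cong\varinjlim_Z\varprojlim_{b\to0^+}H^k(Z,R_{0,b}).\tag{3.5.1}$$

The terms of the extension in 3.4 could cancel one another. The next lemma provides points where they do not.

**3.6. Lemma.** *Let $\Omega$ be $\mathbb C$ or $\mathbb C^*$, and let $V\subset Y$ be open. Let $B$ be the set of $y\in V$ such that $\Lambda_y$ has a singular point in $\Omega$. If $B\ne\emptyset$, there is a point $y_0\in B$ near which:*

i) *$B$ is a closed complex submanifold;*

ii) *for $y\in B$ the singular points in $\Omega$ are distinct holomorphic functions $c_1(y),\dots,c_l(y)$, and $\Lambda|_{B\times\Omega}$ is locally constant on their graphs and on the complement;*

iii) *the complexes $\phi_{c_j(y)}(\Lambda_y)$ are all concentrated in one and the same degree.*

**Proof.** Since $\mathbb P^1$ is compact, $Y$ has locally a finite analytic stratification with the following property. Over each stratum there is a finite étale cover, embedded in its product with $\mathbb P^1$ and containing $0$ and $\infty$, such that $\Lambda$ is locally constant on this cover and on its complement. The vanishing cycles of the $\Lambda_y$ are locally constant along the sheets, so $B$ is a union of strata. A general point $y_0$ of one of these strata, of maximal dimension, satisfies i) and ii).

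Extend $c_j$ holomorphically to a neighbourhood of $y_0$ in $Y$, and put $g=c-c_j(y)$. Near $(y_0,c_j(y_0))$ consider the triangle
$$\Lambda_{(Y\setminus B)\times\Omega}\longrightarrow\Lambda\longrightarrow\Lambda_{B\times\Omega}\xrightarrow{+1}.$$
Its first term is locally constant on each fibre over $Y$. It is therefore locally an inverse image from $Y$ [KS.1, 2.7.8], and it has no vanishing cycles along $g$.

So the vanishing cycles of $\Lambda$ along $g$ are those of the third term. They are supported on the graph of $c_j$ over $B$, where they are locally constant with stalks $\phi_{c_j(y)}(\Lambda_y)$. But vanishing cycles preserve perversity [KS.1, §10.3]. Hence these stalks lie in a single degree, which depends only on $\dim B$. $\square$

**3.7. Corollary.** *Let $y_0$ be as in 3.6, with $\Omega=\mathbb C$, and let $m_j$ be the dimension of the cohomology of $\phi_{c_j(y_0)}(\Lambda_{y_0})$. Then the restriction of $Q_{\le p}$ to $\{y_0\}\times S^1$ is a shifted local system of rank $\frac1p\sum_jm_j>0$.*

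*In particular, if $Q_{\le p}$ is negligible over every point of $V$, then no $\Lambda_y$ with $y\in V$ has a singular point.*

**Proof.** For $y$ near $y_0$ the singular points lie in a fixed disc $|c|<b$. By 3.4 and 2.5 we have $\Psi^{<-p}\cong\Psi^{p,-b}$, so $\pi_*Q_{\le p}\cong R_{-b,+\infty}$. The half-planes in question contain all the singular points in their interior, so this complex is locally constant in $\vartheta$. By 3.4 and 3.6 iii) it lies in one degree and has rank $\sum m_j$. $\square$

We now return to the original module $N$ and to the order $r=p/q$.

**3.8. Theorem.** *For $r\in\mathbb Q_{>0}$ and $V\subset Y$ open, the following are equivalent:*

(1) *$r\in J(V)$;*

(2) *$-r\in J(V)$;*

(3) *for some $y\in V$, the complex $\Lambda_r(N)_y$ has a singular point in $\mathbb C^*$;*

(4) *the symbol of $\partial_c$ does not vanish identically on the characteristic variety of $P$ over $V\times\Delta\times\mathbb C^*$.*

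**Proof.** Suppose that (3) fails. By 3.4, over $V$ all the $\Psi^{p,b}$ with $b>0$ are isomorphic, and so are all those with $b\le0$. By 2.5 both (1) and (2) fail.

Suppose that (3) holds, and take $y_0$ as in 3.6, with $\Omega=\mathbb C^*$. Choose $\vartheta$ such that none of the numbers $\mathrm{Re}(c_j(y_0)e^{-i\vartheta})$ is zero and the first one is positive. There is $b_0>0$ such that, near $(y_0,\vartheta)$, no singular point satisfies $0<\mathrm{Re}(ce^{-i\vartheta})<b_0$. By 3.4 and 2.5, $\pi_*\mathrm{gr}_p\cong R_{b_0,+\infty}$ near this point. Its stalk is not zero, by 3.6 iii). This proves (1).

In the opposite direction of the circle, the same argument gives $\pi_*\mathrm{gr}_{-p}\cong R_{-b,0}\neq0$ for $b$ large. This proves (2).

Finally, by (3.1.1), condition (3) fails if and only if $\mathrm{DR}(P)$ is locally constant in the variable $c$ on $V\times\Delta\times\mathbb C^*$. This means that the coefficient of $dc$ vanishes on its microsupport [KS.1, 5.4.5]. That microsupport is the characteristic variety of $P$ [KS.1, 11.3.3]. So (3) and (4) are equivalent. $\square$

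## 4. Comparison between jumping exponents and nearby slopes.

We begin with the exponent $0$.

**4.1. Proposition.** *The complex $\mathrm{gr}_0$ is locally constant on each circle $\{y\}\times S^1$. It vanishes over an open set $V$ if and only if $\psi_tN$ vanishes on $V$.*

**Proof.** The statement is local. Take $r>0$ such that $[-r,r]\cap\Sigma\subset\{0\}$. By 2.4 we have $\mathrm{gr}_0\cong\mathrm{Cone}(\Psi^{r,0}\to\Psi^{r,+\infty})$, and by 3.8 each $\Lambda_r(N)_y$ is locally constant on $\mathbb C^*$. The half-planes $\mathrm{Re}(ce^{-i\vartheta})\ge0$ are obtained from one another by rotation. So the first assertion follows from 3.4.

A locally constant complex of finite rank on a circle is zero if all its twists by rank one local systems are acyclic. These twists are realized by replacing $N$ by $N\otimes t^a$, $a\in\mathbb C$. So it is enough to prove that $\mathbf R\varpi_*\mathrm{gr}_0$ vanishes on $V$ if and only if the unipotent part of $\psi_tN$ does.

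We have $\widehat{\mathscr O}_r(*t)/\widehat{\mathscr O}_r=\widehat{\mathscr O}(*t)/\widehat{\mathscr O}$. Taking $r$ smaller if necessary, 1.7 gives
$$\mathbf R\varpi_*\mathrm{gr}_0\cong\mathbf R\mathscr Hom_{\mathscr D}(\mathbb DN,\widehat{\mathscr O}(*t))\cong\mathbf R\mathscr Hom_{\mathscr D}(N',\widehat{\mathscr O}(*t)),\qquad N'=(\mathbb DN)(*t).$$
Now $t$ is invertible on $N'$ and $\widehat{\mathscr O}=\mathbf R\varprojlim\mathscr O/t^k$, so $\mathbf R\mathscr Hom_{\mathscr D}(N',\widehat{\mathscr O})=0$. Writing $N(!t)=\mathbb DN'$, we obtain
$$\mathbf R\varpi_*\mathrm{gr}_0\cong\mathbf R\mathscr Hom_{\mathscr D}(N',\mathscr O(*t)/\mathscr O)\cong\mathrm{DR}\big(\mathrm{Cone}(N(!t)\to N(*t))\big).$$
A bounded holonomic complex with acyclic de Rham complex is zero. The kernel and the cokernel of $N(!t)\to N(*t)$ are those of the logarithm of the monodromy on the unipotent part of $\psi_tN$ [Be]. This operator is nilpotent, so they vanish exactly when that part does. $\square$

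**4.2. Corollary.** *The number $0$ is a nearby slope over $V$ if and only if $0\in J(V)$. A number $r>0$ is a nearby slope over $V$ if and only if $\mathrm{gr}_0(N\otimes E^\eta)\ne0$ over $V$, for some $\eta$ as in 1.3 ii) with $\deg\eta=r$.*

**Proof.** Let $L$ have pure slope $r$. By the Hukuhara–Turrittin theorem, $\mathrm{gr}_0(N\otimes L)$ is locally on $S$ the direct sum of the $\mathrm{gr}_0(N\otimes E^\eta)$, where $\eta$ runs over the exponential factors of $L$. These have degree $r$, and they are zero if $r=0$. Every $\eta$ of degree $r$ occurs in such an $L$, namely in the direct image of $E^\eta$ under the ramification. We apply 4.1 to $N\otimes L$. $\square$

The following consequence of 2.4 and 3.8 will be used twice. Let $V$ be relatively compact and $r>0$. Then over $V$
$$Q_{<r}\cong\begin{cases}Q_{\le s}&\text{if }s\text{ is the largest element of }J(V)\cap(0,r),\\ \mathrm{gr}_0&\text{if }J(V)\cap(0,r)=\emptyset.\end{cases}\tag{4.2.1}$$
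We also note that twisting $N$ by $E^{c_0t^{-r}}$ translates $\Lambda_r(N)$ by $-c_0$.

**4.3. Proposition.** *Every nearby slope over $V$ belongs to $J(V)$.*

**Proof.** By 4.2 we need only consider $r>0$, and we may suppose $V$ relatively compact. Assume that $r\notin J(V)$, and let $\eta$ have leading term $c_0t^{-r}$, with $c_0\ne0$.

By 3.8, the only possible singular point of $\Lambda_r(N\otimes E^{c_0t^{-r}})_y$ is $-c_0$. If $\mathrm{Re}(c_0e^{-i\vartheta})\neq0$, then $R_{0,b}$ vanishes near $(y,\vartheta)$ for small $b$. By (3.5.1) and 1.3 ii), the complex $Q_{<r}(N\otimes E^\eta)$ is negligible over every point of $V$.

Apply (4.2.1) to $N\otimes E^\eta$. The first case is excluded by 3.7 and 3.8. So $\mathrm{gr}_0(N\otimes E^\eta)$ is negligible over every point. Being locally constant on the circles, it is zero. By 4.2, $r$ is not a nearby slope. $\square$

For the converse we have to construct the twist $\eta$. This can be done term by term when the support is a point.

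**4.4. Lemma.** *Let $r>0$ and $y_0\in Y$. Suppose that $Q_{<r}(N)$ is not zero over $y_0$, and that it is negligible over every other point near $y_0$. Then there is $\eta$, either zero or of degree less than $r$, such that $\mathrm{gr}_0(N\otimes E^\eta)$ is not zero over $y_0$.*

**Proof.** We construct twists $\eta_k$ and a decreasing sequence $r_k>0$ such that $Q_{<r_k}(N\otimes E^{\eta_k})$ satisfies the hypothesis. We start with $\eta_0=0$ and $r_0=r$.

At step $k$, take a small neighbourhood $V$ of $y_0$ and apply (4.2.1) to $N\otimes E^{\eta_k}$. In the second case we are done. In the first case, let $r_{k+1}$ be the exponent $s$ which appears there, and put $\Lambda=\Lambda_s(N\otimes E^{\eta_k})$.

By 3.7, applied to $V\setminus\{y_0\}$, only $\Lambda_{y_0}$ has singular points. So $y_0$ is as in 3.6, and over it $Q_{\le s}$ is a shifted local system of rank
$$d_k=\frac1p\sum_jm_j\ge1.$$
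Since $s$ is a jumping exponent, one of the singular points, say $c_1$, is not zero. We put
$$\eta_{k+1}=\eta_k+c_1t^{-s}.$$
This twist moves $c_1$ to $0$. By (3.5.1) and 3.4, the complex $\pi_*Q_{<s}(N\otimes E^{\eta_{k+1}})$ vanishes over $V\setminus\{y_0\}$. Its stalk at $(y_0,\vartheta)$ has dimension $m_1$ for all but finitely many $\vartheta$. So the hypothesis holds at step $k+1$.

Suppose that the construction never stops. By (4.2.1) we have $d_{k+1}=m_1/p\le d_k$, with equality only if $c_1$ is the unique singular point. The $d_k$ are positive integers, so equality holds for all large $k$.

Let $\eta_k$ be a polynomial in $t^{-1/q}$. The deck transformations of any further ramification show that the set of singular points is stable under multiplication by $e^{2\pi iqs}$. If this set is $\{c_1\}$, then $qs\in\mathbb Z$, and $\eta_{k+1}$ is again a polynomial in $t^{-1/q}$. So for large $k$ all the $r_k$ lie in a fixed group $\frac1q\mathbb Z$. This is impossible, because they are positive and strictly decreasing. $\square$

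**4.5. Theorem.** *Let $M$ be a holonomic $\mathscr D$-module on a complex manifold $X$, let $f$ be a holomorphic function, and let $V\subset X$ be open. The set $J(V)$ of jumping exponents is symmetric about $0$, and it is finite if $V$ is relatively compact. For $r\in\mathbb Q_{\ge0}$ the following are equivalent:*

(1) *$r\in J(V)$;*

(2) *there are an open set $V'\subset V$ and a unit $u$ on $V'$ such that $r$ is a nearby slope of $M$ for $uf$ over $V'$.*

*One can take $u=1$ if $r=0$, or if $\mathrm{gr}_r$ is supported over a discrete subset of $V$.*

**Proof.** We prove the statement for any $N$ on $Y\times\Delta$, with $ut$ in place of $uf$. Symmetry and finiteness are 3.8 and 2.4. Condition (2) implies (1) by 4.3 and 1.3 iii). The case $r=0$ is 4.2.

Let $r>0$ belong to $J(V)$. After a ramification of order $q$ we may suppose that $r=p$ is an integer. A unit $u$ for the new coordinate corresponds to the unit $u^q$ for the old one. By 3.8 we can apply 3.6 with $\Omega=\mathbb C^*$, and we obtain $B$, $y_0$ and $c_1,\dots,c_l$.

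We choose $u$ so that the first singular point becomes a Morse function on $B$. Take coordinates $(z,z')$ centred at $y_0$ with $B=\{z'=0\}$, and put
$$e=\dim B,\qquad \sigma=z_1^2+\dots+z_e^2,\qquad c_0=c_1(y_0)\neq0.$$
Regard $c_1$ as a function of $z$. Let $u$ be the unit defined near $y_0$ by
$$u^pc_1=c_0+\sigma,\qquad u(y_0)=1.$$
If $\mathrm{gr}_r$ is supported over a discrete set, then $B$ is discrete by 3.8, so $e=0$ and $u=1$.

We replace $t$ by $ut$, and in this new coordinate we put $N'=N\otimes E^{c_0t^{-p}}$. By 3.1, the complex $\Lambda'=\Lambda_p(N')$ is the image of the old $\Lambda$ under $(y,c)\mapsto(y,u^pc-c_0)$. So for $y$ near $y_0$ the singular points of $\Lambda'_y$ are:

- possibly $-c_0$;
- if $y\in B$, the point $\sigma(y)$;
- if $y\in B$, the points $u^pc_j-c_0$ with $j\ge2$, which stay away from $0$.

Let us check that $Q_{<p}(N')$ satisfies the hypothesis of 4.4. Fix $y_1$ near $y_0$. Choose $\vartheta_1$ such that $\mathrm{Re}(ce^{-i\vartheta_1})\ne0$ for $c=-c_0$ and for every nonzero singular point $c$ of $\Lambda'_{y_1}$. This excludes finitely many angles.

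Near $x=(y_1,\vartheta_1)$ and for $b$ small, $\sigma(y)$ is the only singular point which can lie in the strip defining $R_{0,b}$. By 3.4 this complex vanishes outside
$$T_b=\{(y,\vartheta):\ y\in B,\ 0\le\lambda(y,\vartheta)<b\},\qquad \lambda=\mathrm{Re}(\sigma(y)e^{-i\vartheta}).$$
On $T_b$ it is a nonzero shifted local system. Indeed, we may remove the part $0\le\mathrm{Re}(ce^{-i\vartheta})<\lambda$ of each strip, which contains no singular point. The remaining strips have $\sigma(y)$ on their edge, and they form a locally trivial family. We now compute the stalk at $x$ by (3.5.1). There are three cases.

If $y_1\notin B$ or $\sigma(y_1)\ne0$, then $T_b$ is empty near $x$ for small $b$. The stalk is zero.

If $y_1\in B$, $\sigma(y_1)=0$ and $y_1\ne y_0$, then $\lambda$ is a real coordinate on $B\times S^1$ near $x$. For a suitable basis of neighbourhoods $Z$, the set $Z\cap T_b$ is the product of a cube and of $[0,b)$. It has no cohomology with compact support, so the stalk is again zero.

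If $y_1=y_0$, take for $Z$ the product of a closed ball of radius $\varepsilon$ and of a closed arc. The set $Z\cap T_b$ is contractible, so the local system on it is constant. Its cohomology with compact support is the cohomology of the pair
$$\big(Z\cap(B\times S^1)\cap\{\lambda\ge0\},\ \ Z\cap(B\times S^1)\cap\{\lambda\ge b\}\big).$$
The rotation $z\mapsto e^{i\vartheta/2}z$ transforms $\lambda$ into $|\mathrm{Re}\,z|^2-|\mathrm{Im}\,z|^2$. So for $0<b<\varepsilon^2$ this pair has the homotopy type of a disc of dimension $e$ relative to its boundary. The transition maps in (3.5.1) are isomorphisms, and the stalk is not zero.

Thus 4.4 applies. It gives $\eta'$, zero or of degree less than $p$, such that $\mathrm{gr}_0(N\otimes E^\eta)$ is not zero over $y_0$ for $\eta=c_0t^{-p}+\eta'$. Since $c_0\neq0$, Corollary 4.2 shows that $p$ is a nearby slope for the new coordinate. $\square$

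**4.6. Example.** The unit cannot be omitted, as the standard connection $N=E^{y/t}$ on $\mathbb C\times\Delta$ shows. Its horizontal section $e^{-y/t}$ lies in $\mathscr A^{\le1}$. It does not lie in $\mathscr A^{<1}$ where $\mathrm{Re}(ye^{-i\theta})<0$. So $1$ is a jumping exponent over every nonempty open set.

On the other hand, for any $L$ the module $N\otimes L$ is generated by the sections $m=e^{y/t}\otimes\ell$, with $\ell\in L$. They satisfy $m=t\partial_ym$, so they belong to every step of the $V$-filtration. Hence $\psi_t(N\otimes L)=0$, and $N$ has no nearby slope for $t$.

Near $y=1$ put $t'=ut$, with $u=(1+(y-1)^2)/y$. Then $N\otimes E^{-1/t'}=E^{(y-1)^2/t'}$. This is the Morse situation of the preceding proof, and $1$ is a nearby slope for $t'$.
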